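\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ouch}[thm]{Counterexample}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\epz}{\varepsilon}
\newcommand{\dq}{/\!/}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}

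\title{Finite cell complexes over cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modules over a cocommutative Hopf algebra have a genuine equivariant homotopy theory, whose cells are permutation modules, as well as an ordinary derived category. For a finite group, Balmer and Gallauer proved that every finite dimensional module has a finite resolution by summands of permutation modules, and that the bounded derived category is a localization of the category of finite cell complexes. We determine exactly when these statements hold for a class of finite group schemes that contains all unipotent ones and all commutative ones. Each holds if and only if finitely many subgroups of the form $\alpha_p^a\times(\bZ/p)^b$ detect cohomology modulo nilpotents. When this condition fails, some subvariety of the cohomological variety is not the support of any finite cell complex. In particular, all finite modules over the subalgebra $A(n)$ of the mod $2$ Steenrod algebra have finite permutation resolutions if and only if $n\leq 1$.
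\end{abstract}

\maketitle

\tableofcontents

Guillou, May, and Rubin \cite{GMR} treat a cocommutative Hopf algebra $A$ as a group, its sub Hopf algebras $B$ as subgroups, and the modules $A\dq B$ as orbits. They construct a model structure on complexes of $A$-modules whose weak equivalences are tested on all fixed points, and they identify its homotopy theory with that of presheaves on the orbit category. We call this the genuine theory, in contrast to the naive theory given by the quasi-isomorphisms. They name the Steenrod algebra as an example, and they leave the study of the genuine theory to later work.

A first question about such a theory is how much of the naive theory its finite cell complexes can reach. For the group algebra of a finite group, they reach all of it. Improving on a result of Balmer and Benson \cite{BB}, Balmer and Gallauer \cite{BG} proved that every finite dimensional module has a finite resolution by summands of permutation modules. Their theorem underlies the geometry of permutation modules developed in \cite{BG2}, and G\'omez and Pol \cite{GP} have recently studied the same question for infinite discrete groups. We know of no earlier results for Hopf algebras that are not group algebras. The methods of \cite{BG} are not available for them, since there is no tensor induction and no Mackey formula.

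We answer the question for all finite dimensional local cocommutative Hopf algebras over an algebraically closed field, and for a somewhat larger class. The answer is a dichotomy, and the dividing line is Quillen's theorem \cite{Q}. If finitely many subgroups of the form $\alpha_p^a\times(\bZ/p)^b$ detect cohomology modulo nilpotents, then the conclusions of Balmer and Gallauer hold. If they do not, then the augmentation ideal has no finite permutation resolution, and some modules are not even quasi-isomorphic to finite cell complexes. The second alternative is common. It occurs for the Heisenberg Lie algebra at odd primes and for the second Frobenius kernel of the additive group.

We begin in \S\ref{pre} with the case of finite groups and a small counterexample, and we state the main result there as Theorem \ref{main}. After recalling the theory of supports in \S\ref{supports}, we construct resolutions in \S\ref{res}. That section follows the strategy of \cite{BB, BG}.

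The new ideas are in \S\ref{obs}. We use the integral of a normal subgroup to split off a small quotient of any complex of permutation modules. This gives one obstruction to the existence of resolutions and a second, stronger, obstruction to the realization of supports. Integrals of normal subgroups take the place of the missing Mackey formula: although we cannot restrict permutation modules to a subgroup, the obstructions for all normal subgroups together control every subgroup. We prove this in \S\ref{class}, where we deduce Theorem \ref{main} from a more precise statement about individual modules, Theorem \ref{local}. Rigidity phenomena of a related kind, for elementary abelian groups with a restricted supply of permutation modules, were found by Benson and Carlson \cite{BC}.

We work out the criterion for commutative group schemes, restricted Lie algebras, and Frobenius kernels in \S\ref{ex}. We also say there what remains open: we do not have a complete answer for arbitrary finite group schemes. In \S\ref{steenrod} we settle the question for every finite sub Hopf algebra of the mod $2$ Steenrod algebra. Two lemmas about group schemes are proved in \S\ref{app}.

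\section{Preamble: finite groups and a first counterexample}\label{pre}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a finite group scheme over $k$, and let $kG$ be its group algebra, with augmentation $\epz$. Every finite dimensional cocommutative Hopf algebra has this form. Subgroups are closed subgroup schemes defined over $k$, modules are finite dimensional, and differentials lower degree.

For $H\subset G$, we write $k[G/H]=kG\otimes_{kH}k$. A \emph{permutation module} is a finite direct sum of such modules, and a \emph{$p$-permutation module} is a summand of a permutation module. When $G$ is unipotent, that is, when $kG$ is local, each $k[G/H]$ is indecomposable and the two notions agree. A \emph{permutation complex} is a bounded complex of $p$-permutation modules.

The finite cell complexes in the genuine model structure of \cite[\S4]{GMR} are the bounded complexes of permutation modules, so that permutation complexes are their retracts. We write $\sK(G)$ for the homotopy category of permutation complexes and $\sD(G)$ for the bounded derived category of $kG$. The functor $\sK(G)\to\sD(G)$ is the passage from the genuine theory to the naive one. The following result is our model.

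\begin{thm}[Balmer and Gallauer \cite{BG}]\label{BGthm}
If $G$ is a finite group, then every $kG$-module has a finite resolution by $p$-permutation modules, and $\sD(G)$ is the Verdier quotient of $\sK(G)$ by the acyclic complexes.
\end{thm}

\begin{ouch}\label{ouch}
Let $G=\bG_{a(2)}$ be the second Frobenius kernel of the additive group. Then $kG=k[u_0,u_1]/(u_0^p,u_1^p)$. The subgroups are $1$, $\alpha_p$, and $G$, and the orbits are $kG$, $kG/(u_0)$, and $k$. We claim that the augmentation ideal has no finite permutation resolution. If it had one, then $k$ would have a finite permutation resolution $P$ with $P_0=kG$. The functor
\[ FM=M/\{m\mid u_0^{p-1}m=0\} \]
takes $kG$ to $kG/(u_0)$ and kills the other two orbits. The quasi-isomorphism $P\to k$ factors through the quotient complex $FP$, so that $k$ is a retract of $FP$ in $\sD(G)$. But $FP$ is a bounded complex of free modules over $k[u_1]/(u_1^p)$, and $k$ has infinite projective dimension over this algebra.
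\end{ouch}

To state the general result, let $V(G)$ be the space of homogeneous primes of the cohomology ring $H^*(G,k)$. For $H\subset G$, let $V_G(H)$ be the image of $V(H)\to V(G)$.

\begin{defn}
A group scheme is \emph{strictly elementary} if it is isomorphic to $\alpha_p^a\times(\bZ/p)^b$ for some $a,b\geq 0$. We say that $G$ satisfies \emph{Quillen's condition} if $V(G)$ is a finite union of sets $V_G(E)$ with $E$ strictly elementary. Equivalently, restriction to some finite set of strictly elementary subgroups detects nilpotence in $H^*(G,k)$.
\end{defn}

Strictly elementary groups are closed under products and subgroups. Finite groups satisfy Quillen's condition, by \cite{Q}. The known detection theorems for group schemes, such as that of \cite{SFB}, need larger subgroups and field extensions, and the condition can fail.

\begin{defn}
We say that $G$ is \emph{$p$-closed} if it has a normal unipotent subgroup $U$ such that $G/U$ is linearly reductive. We say that $G$ is \emph{almost unipotent} if it is $p$-closed or if its identity component is unipotent.
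\end{defn}

Finite groups, unipotent group schemes, commutative group schemes, and the Frobenius kernels of connected solvable algebraic groups are all almost unipotent.

\begin{thm}\label{main}
The following conditions on an almost unipotent finite group scheme $G$ are equivalent.
\begin{enumerate}[\rm(i)]
\item Every $kG$-module has a finite resolution by $p$-permutation modules.
\item The augmentation ideal of $kG$ has a finite resolution by $p$-permutation modules.
\item The functor from the Verdier quotient of $\sK(G)$ by the acyclic complexes to $\sD(G)$ is an equivalence.
\item Every $kG$-module is isomorphic in $\sD(G)$ to a permutation complex.
\item Every nonempty closed subset of $V(G)$ is the support of a permutation complex.
\item The group scheme $G$ satisfies Quillen's condition.
\end{enumerate}
\end{thm}

\section{Supports and orbits}\label{supports}

\subsection{Recollections on supports}

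Cohomology is finitely generated \cite{FS}: $V(G)$ is a noetherian space, each $\Ext^*_G(X,Y)$ for $X,Y\in\sD(G)$ is a finite module over $H^*(G,k)$, and the maps $V(H)\to V(G)$ for $H\subset G$ are finite. We write $0\in V(G)$ for the irrelevant ideal. For a closed subset $Z$, we write $\bP Z$ for the projective variety $Z\smallsetminus\{0\}$.

The \emph{support} $\supp X$ of $X\in\sD(G)$ is the support of $\Ext^*_G(X,X)$. It is also the union of the supports of the modules $\Ext^*_G(X,S)$, where $S$ is simple. We use the following facts. The first three come from \cite{FP, BIKP}, in the form given in \cite[\S8]{Bal10}. The fourth is Carlson's theorem \cite{Ca}, which holds in this generality by \cite{Bal07}.
\begin{enumerate}
\item[(V1)] We have $\supp(X\otimes Y)=\supp X\cap\supp Y$, and $X$ is perfect if and only if $\supp X\subset\{0\}$. Every nonempty closed subset is the support of a module. A module induced from $H$ has support in $V_G(H)$, and $\supp k[G/H]=V_G(H)$.
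\item[(V2)] For any homomorphism $H\to G$, the support of the pullback of $X$ to $H$ is the inverse image of $\supp X$ under $V(H)\to V(G)$.
\item[(V3)] If $\supp X\subset\supp Y$, then $X$ is in the thick tensor ideal generated by $Y$.
\item[(V4)] If $\bP\supp X$ is the disjoint union of closed sets $Z_1$ and $Z_2$, then $X\cong M_1\oplus M_2$ in the quotient of $\sD(G)$ by the perfect complexes, where $M_i$ is a module with $\bP\supp M_i=Z_i$.
\end{enumerate}

Let $N$ be normal in $G$ and let $\pi\colon V(G)\to V(G/N)$ be the induced map. Applying (V2) to the inflated module $k[G/L]$, we see that
\begin{equation}\label{sat}
V_G(L)=\pi^{-1}V_{G/N}(L/N)\quad\text{for } N\subset L\subset G.
\end{equation}
In particular, $V_G(N)=\pi^{-1}(0)$.

\subsection{Restrictions of orbits}

The restriction of $k[G/L]$ to a subgroup need not be a permutation module. The following weak form of the Mackey formula is proved in \S\ref{apporbit}.

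\begin{lem}\label{orbit}
Let $H,L\subset G$, and write $H_g=H\cap gLg^{-1}$ for $g\in G(k)$. As a $kH$-module, $k[G/L]$ has a finite filtration whose quotients are induced from the subgroups $H_g$. Therefore the inverse image of $V_G(L)$ in $V(H)$ is contained in the union of the $V_H(H_g)$. If $H$ contains the identity component of $G$, then $k[G/L]$ is a permutation module for $H$.
\end{lem}

It follows that Quillen's condition passes to subgroups. It fails for $\bG_{a(2)}$, since $V(\bG_{a(2)})$ is a plane and the subgroup $\alpha_p$ contributes only a line.

\section{The construction of resolutions}\label{res}

In this section $G$ is any finite group scheme.

\subsection{Resolvable objects}

The following notion, and the use we make of it in Lemmas \ref{maps} and \ref{tri}, are taken from \cite{BB, BG}.

\begin{defn}
A permutation complex $P$ is \emph{$m$-projective} if $P_i$ is projective for $i\leq m$. An object of $\sD(G)$ is \emph{resolvable} if, for every $m$, it is isomorphic to an $m$-projective permutation complex.
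\end{defn}

\begin{lem}\label{maps}
If $P$ is $m$-projective and $Q$ is a bounded complex with $Q_i=0$ for $i\geq m$, then every map $P\to Q$ in $\sD(G)$ is represented by a chain map, which is unique up to homotopy.
\end{lem}
\begin{proof}
The quotient complex $P_{>m}$ has no nonzero maps to $Q$ or $Q[1]$, either in the homotopy category or in the derived category. So in both categories we may replace $P$ by its subcomplex $P_{\leq m}$, which is a bounded complex of projectives.
\end{proof}

\begin{lem}\label{tri}
The resolvable objects form a triangulated subcategory of $\sD(G)$ that contains the perfect complexes. Induction preserves resolvable objects. A module is resolvable if and only if it and all of its syzygies have finite resolutions by $p$-permutation modules.
\end{lem}
\begin{proof}
Let $f\colon X\to Y$ be a map of resolvable objects. Choose an $m$-projective $Q\cong Y$, and then an $m'$-projective $P\cong X$, where $m'\geq m$ exceeds the top degree of $Q$. By Lemma \ref{maps}, $f$ is represented by a chain map $P\to Q$, and its mapping cone is $m$-projective. The claims about shifts, perfect complexes, and induction are clear.

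If a module $M$ is isomorphic to an $m$-projective complex $P$, where $m\geq 0$, then the part of $P$ in negative degrees splits off, and we may assume that $P$ is a resolution of $M$. Then $P_{\geq m}$ resolves the sum of $\Omega^mM$ and a projective module, and that projective can be split off from $P_m$. For the converse, splice a resolution of $\Omega^{m+1}M$ to the beginning of a projective resolution of $M$.
\end{proof}

The next lemma allows us to remove complementary summands. Its first step is a standard device from Thomason's work on dense subcategories \cite{Th}.

\begin{lem}\label{retract}
A permutation complex that is a retract in $\sD(G)$ of a resolvable object is itself resolvable.
\end{lem}
\begin{proof}
For any objects $X$ and $Y$ such that $X\oplus Y$ is resolvable, so is the cone $X\oplus X[1]$ of the idempotent $0\oplus\mathrm{id}_Y$. The map $X[n]\oplus X[n+1]\to X\oplus X[n]$ that is the identity on $X[n]$ and zero on $X[n+1]$ has cone $X\oplus X[n+2]$. By induction, $X\oplus X[n]$ is resolvable for all odd $n>0$.

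Now suppose that $X$ is a permutation complex. Given $m$, choose an odd $n$ so large that $X[n]$ vanishes in degrees at most $m+1$. Choose an $m'$-projective $P\cong X\oplus X[n]$, where $m'\geq m$ exceeds the top degree of $X[n]$. By Lemma \ref{maps}, the projection to $X[n]$ is represented by a chain map $P\to X[n]$. Its fiber is an $m$-projective permutation complex isomorphic to $X$.
\end{proof}

\subsection{Objects supported on strictly elementary subgroups}

\begin{lem}\label{elem}
If $E$ is strictly elementary, then every object of $\sD(E)$ is resolvable.
\end{lem}
\begin{proof}
Write $E$ as a product of groups $E_j$ of order $p$. Since $kE_j\cong k[x]/(x^p)$, there is an exact sequence
\[ 0\to k\to kE_j\to\cdots\to kE_j\to k\to 0 \]
with $2m$ free terms. The external tensor product of these resolutions of $k$ is a permutation resolution of $k$ that is free in degrees less than $2m$. Thus $k$ is resolvable, and every object is built from $k$ by finitely many cones.
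\end{proof}

\begin{prop}\label{suff}
If the support of a module $M$ lies in a finite union of sets $V_G(E_i)$ with $E_i$ strictly elementary, then $M\oplus\Omega M$ is resolvable.
\end{prop}
\begin{proof}
By (V3), $M$ is in the thick subcategory generated by the objects $k[G/E_i]\otimes Y$ with $Y\in\sD(G)$. These are induced from the $E_i$, so they are resolvable by Lemmas \ref{tri} and \ref{elem}. Hence $M$ is a retract of a resolvable object. As in the proof of Lemma \ref{retract}, $M\oplus M[-1]$ is resolvable. There is a map $M[-1]\to\Omega M$ with perfect cone, and the result follows.
\end{proof}

\section{Integrals and obstructions}\label{obs}

Again $G$ is any finite group scheme. We fix a normal subgroup $N$.

\subsection{The quotient functor associated to a normal subgroup}

Let $\nu\in kN$ be a nonzero right integral, so that $\nu a=\epz(a)\nu$ for $a\in kN$. It is unique up to a scalar, hence the line $k\nu$ is stable under the adjoint action of $G$. Therefore $kG\cdot\nu=\nu\cdot kG$ is a two-sided ideal $J$. For a module $M$, define
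\[ M^J=\{m\in M\mid \nu m=0\}\quad\text{and}\quad FM=M/M^J. \]
These are additive functors to $kG$-modules, and we apply them to complexes termwise. We say that a subgroup $K$ is \emph{transverse} to $N$ if $K\cap N$ is linearly reductive. When $N$ is unipotent, this means that $K\cap N=1$.

\begin{lem}\label{F}
If $M$ is projective over $kN$, then $FM$ is the module of coinvariants $k\otimes_{kN}M$. Moreover, $Fk[G/K]\cong k[G/KN]$ if $K$ is transverse to $N$, and $Fk[G/K]=0$ otherwise.
\end{lem}
\begin{proof}
The first statement holds because the kernel of left multiplication by $\nu$ on $kN$ is the augmentation ideal. If $K$ is transverse to $N$, then Lemma \ref{orbit} shows that $k[G/K]$ is projective over $kN$, and its coinvariants are $k[G/KN]$.

Suppose that $L=K\cap N$ is not linearly reductive, and let $\nu_L$ be a nonzero right integral of $kL$. By Maschke's theorem, $\epz(\nu_L)=0$. Since $kN$ is a free right $kL$-module and $\nu$ is right $L$-invariant, $\nu\in kN\cdot\nu_L$. Therefore $\nu$ kills the standard generator of $k[G/K]$. Since $J$ is a two-sided ideal, it kills all of $k[G/K]$.
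\end{proof}

\begin{defn}
Let $W_N\subset V(G)$ be the union of the sets $V_G(KN)$, where $K$ runs through all subgroups transverse to $N$.
\end{defn}

By Lemma \ref{F}, for every permutation complex $P$ there is a \emph{finite} union $W(P)$ of the sets $V_G(KN)$, with $K$ transverse to $N$, such that
\begin{equation}\label{WP}
\supp FP\cup V_G(N)\subset W(P)\subset W_N.
\end{equation}

\subsection{Resolutions that begin with projectives}

\begin{lem}\label{factor}
Let $P$ be a complex such that $P_n$ is projective, and let $S$ be a module on which $N$ acts trivially. Then every chain map $P\to S[n]$ factors through $P\to FP$.
\end{lem}
\begin{proof}
By Lemma \ref{F}, the map $P_n\to S$ factors through $FP_n$. The composite $FP_{n+1}\to FP_n\to S$ is zero because $P_{n+1}\to FP_{n+1}$ is surjective.
\end{proof}

\begin{prop}\label{first}
If $k[G/H]$ has a finite $p$-permutation resolution $P$ with $P_0$ projective, then $V_G(H)\subset W_N$.
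\end{prop}
\begin{proof}
By Lemma \ref{factor}, the augmentation $k[G/H]\to k$ factors in $\sD(G)$ through $FP$. The augmentation splits over $H$, so $k$ is a retract of $FP$ in $\sD(H)$. Inducing to $G$, we find that $k[G/H]$ is a retract of $k[G/H]\otimes FP$. Now apply (V1) and \eqref{WP}.
\end{proof}

\begin{prop}\label{second}
If $N$ is unipotent and $X$ is resolvable, then $\supp X\subset W_N$.
\end{prop}
\begin{proof}
Let $S$ be a simple module, so that $N$ acts trivially on $S$. Choose finitely many homogeneous generators of $\Ext^*_G(X,S)$ over $H^*(G,k)$, and choose an $m$-projective $P\cong X$, where $m$ exceeds their degrees. By Lemmas \ref{maps} and \ref{factor}, the generators factor through $FP$. Hence $\Ext^*_G(FP,S)\to\Ext^*_G(X,S)$ is surjective, and the support of its target lies in $W(P)$.
\end{proof}

\subsection{Supports of arbitrary permutation complexes}

In this subsection $N$ is unipotent. Then $\nu$ is a two-sided integral, and $M^N=\nu M$ for every projective $kN$-module $M$. We drop all projectivity assumptions on $P$ and study the subcomplex $P^J$, on which $\nu$ acts as zero.

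\begin{lem}\label{key}
Let $X$ be a bounded complex of $kG$-modules such that $\nu X=0$. Then every nonempty open and closed subset of $\bP\supp X$ meets $\bP V_G(N)$.
\end{lem}
\begin{proof}
Let $Z$ be an open and closed subset that misses $\bP V_G(N)$. By (V4), some module $M$ with $\bP\supp M=Z$ is a retract of $X$ modulo perfect complexes. Representing the inclusion and the retraction by fractions, we obtain maps
\[ A\longrightarrow X\longrightarrow B \]
in $\sD(G)$ such that $A$ and $B$ are isomorphic to $M$ modulo perfect complexes and the composite has a perfect cone $C$. By (V1) and (V2), $A$ is perfect over $kN$.

Write $Y^{hN}=\RHom_N(k,Y)$, regarded as a complex of $G/N$-modules. We claim that $A^{hN}\to B^{hN}$ is zero. Let $A'$ be a projective resolution of $A$ and $B'$ an injective resolution of $B$ over $kG$. Our maps are represented by chain maps $A'\to X\to B'$. Over $kN$, the complex $A'$ is homotopy equivalent to a bounded complex of modules that are both projective and injective. Therefore $(A')^N$ computes $A^{hN}$, and the map in question is $(A')^N\to(B')^N$. But $(A')^N=\nu A'$ maps into $\nu X=0$. This proves the claim.

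It follows that $A^{hN}[1]$ is a summand of $C^{hN}$, which is a perfect complex over $G/N$. For every simple $kG$-module $S$, we conclude that
\[ \Ext^n_G(S,A)\cong\Ext^n_{G/N}(S,A^{hN})=0\quad\text{for large } n. \]
Since $kG$ is self-injective, $A$ is perfect. Hence $Z$ is empty.
\end{proof}

By \eqref{sat}, $\pi$ restricts to a morphism of varieties
\[ \pi\colon \bP V(G)\smallsetminus\bP V_G(N)\longrightarrow\bP V(G/N). \]
When we speak of fibers, we mean the fibers of this morphism.

\begin{thm}\label{isolated}
Let $P$ be a permutation complex and let $x$ be a closed point of $\bP\supp P$ that is not in $W(P)$. Then $x$ is not an isolated point of the intersection of $\supp P$ with the fiber through $x$.
\end{thm}
\begin{proof}
Let $\Phi$ be the fiber through $x$. By \eqref{sat}, $W(P)$ is a union of inverse images under $\pi$, so $\Phi$ does not meet $W(P)$. The exact sequence $0\to P^J\to P\to FP\to 0$ and \eqref{WP} therefore give
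\[ \Phi\cap\supp P^J=\Phi\cap\supp P. \]
Choose a $G/N$-module $Y$ whose projective support is the closed point $\pi(x)$, and inflate it to $G$. By (V2), $\bP\supp Y$ is the disjoint union of the open subset $\Phi$ and the closed subset $\bP V_G(N)$. Let $X=Y\otimes P^J$. Since $N$ acts trivially on $Y$, we have $\nu X=0$. If $x$ were isolated in $\Phi\cap\supp P$, then $\{x\}$ would be open and closed in $\bP\supp X$, contradicting Lemma \ref{key}.
\end{proof}

\begin{cor}\label{third}
Let $Z\subset V(G)$ be closed. Suppose that every irreducible closed subset of $Z$ is an irreducible component of the support of some permutation complex. Then $Z\subset W_N$.
\end{cor}
\begin{proof}
We may assume that $Z$ is irreducible and is not contained in $V_G(N)$. Let $T\subset\bP V(G/N)$ be the closure of the image of $\bP Z\smallsetminus\bP V_G(N)$. Choose a closed point of the fiber of $\bP Z\smallsetminus\bP V_G(N)$ over the generic point of $T$, and let $\Gamma\subset Z$ be its closure. Then the rational map from $\bP\Gamma$ to $T$ is dominant and generically finite. Choose a permutation complex $P$ such that $\Gamma$ is a component of $\supp P$.

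Suppose that $\Gamma\not\subset W(P)$. Then a general closed point of $\bP\Gamma$ lies outside $W(P)$, lies on no other component of $\supp P$, and is isolated in the intersection of $\Gamma$ with its fiber. This contradicts Theorem \ref{isolated}. Hence $\Gamma\subset V_G(KN)$ for some $K$ transverse to $N$. By \eqref{sat}, $T$ is contained in $V_{G/N}(KN/N)$, and so $Z\subset V_G(KN)$.
\end{proof}

\section{The classification}\label{class}

\subsection{From normal subgroups to all subgroups}

Each result of \S\ref{obs} places a point in $W_N$ for every normal unipotent $N$. This turns out to be a strong constraint. We need the following lemma, which is proved in \S\ref{appseries}.

\begin{lem}\label{series}
Let $U$ be a normal unipotent subgroup of $G$. There is a series $1=N_0\subset N_1\subset\cdots\subset N_s=U$ of normal subgroups of $G$ such that each $N_i/N_{i-1}$ is strictly elementary and central in $U/N_{i-1}$.
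\end{lem}

\begin{prop}\label{lift}
Let $G$ be $p$-closed. If $x\in W_N$ for every normal unipotent subgroup $N$, then $x\in V_G(E)$ for some strictly elementary subgroup $E$.
\end{prop}
\begin{proof}
Let $U$ be normal and unipotent with $G/U$ linearly reductive. Since $k$ is a summand of $k[G/U]$, we have $V_G(U)=V(G)$. Choose $H\subset U$ of least order such that $x\in V_G(H)$. We show that $H$ is strictly elementary.

Take a series as in Lemma \ref{series}. For each $i$, we have $x\in V_G(KN_i)$ for some $K$ with $K\cap N_i=1$. By Lemma \ref{orbit} and the minimality of $H$, we may assume after conjugating $K$ that $H\subset KN_i$. Then $K_i=K\cap HN_i$ is a complement to $N_i$ in $HN_i$. In particular, $K_i\subset U$ and $K_i\cong HN_i/N_i$.

We prove by downward induction that $HN_i/N_i$ is strictly elementary. It is trivial for $i=s$. Suppose that the claim holds for $i>0$. Since $N_i/N_{i-1}$ is central in $U/N_{i-1}$, we have
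\[ HN_i/N_{i-1}\cong K_i\times(N_i/N_{i-1}). \]
This group is strictly elementary, hence so is its subgroup $HN_{i-1}/N_{i-1}$. The case $i=0$ is the assertion.
\end{proof}

\begin{rem}\label{sylow}
If the identity component of $G$ is unipotent, let $S\subset G$ be the inverse image of a Sylow $p$-subgroup of the group of components. Then $S$ is unipotent, and restriction to $S$ preserves projective modules and $p$-permutation modules, by Lemma \ref{orbit}. Since $G/S$ is a finite set of cardinality prime to $p$, the module $k$ is a summand of $k[G/S]$. Hence the finite map $V(S)\to V(G)$ is surjective.
\end{rem}

\subsection{The resolvable modules}

\begin{thm}\label{local}
Let $G$ be almost unipotent. The following conditions on a nonempty closed subset $Z\subset V(G)$ are equivalent.
\begin{enumerate}[\rm(a)]
\item The set $Z$ lies in a finite union of sets $V_G(E)$ with $E$ strictly elementary.
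\item The module $M\oplus\Omega M$ is resolvable whenever $\supp M\subset Z$.
\item Some resolvable object has support $Z$.
\item Every irreducible closed subset of $Z$ is an irreducible component of the support of a permutation complex.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{suff} shows that (a) implies (b), and (b) implies (c) and (d) by (V1).

Suppose that $G$ is $p$-closed and that (c) or (d) holds. By Proposition \ref{second} or Corollary \ref{third}, $Z\subset W_N$ for every normal unipotent $N$. Applying Proposition \ref{lift} to the finitely many generic points of $Z$, we obtain (a).

Suppose instead that the identity component of $G$ is unipotent. Take $S$ as in Remark \ref{sylow}, and let $Z'\subset V(S)$ be the inverse image of $Z$. If $Z$ satisfies (c), then so does $Z'$, by (V2). Suppose that $Z$ satisfies (d). Given an irreducible closed $\Gamma'\subset Z'$, choose $P$ such that the image of $\Gamma'$ is a component of $\supp P$. Since $V(S)\to V(G)$ is finite, $\Gamma'$ is a component of the support of $P$ over $S$. Thus $Z'$ satisfies (d). In either case $Z'$ satisfies (a), and hence so does its image $Z$.
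\end{proof}

In particular, a given module $M$ is a summand of a resolvable module if and only if its support satisfies (a). Indeed, (a) passes to closed subsets.

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (vi). We first show that every object of $\sD(G)$ is resolvable. Every simple module is isomorphic in $\sD(G)$ to a permutation complex. If $G$ is $p$-closed, it is a summand of $k[G/U]$. If the identity component is unipotent, it is inflated from the group of components, and we can inflate the resolution given by Theorem \ref{BGthm}. By Proposition \ref{suff} and Lemma \ref{retract}, the simple modules are resolvable. By Lemma \ref{tri}, so are all objects. This proves (i).

The functor in (iii) is then essentially surjective. Given permutation complexes $P$ and $Q$, choose an $m$-projective $P'\cong P$, where $m$ exceeds the top degrees of $P$ and $Q$. By Lemma \ref{maps}, the isomorphism is represented by a quasi-isomorphism $P'\to P$, and every map $P\to Q$ in $\sD(G)$ comes from a chain map $P'\to Q$. So the functor is full. If a fraction $P\leftarrow P''\to Q$ is zero in $\sD(G)$, the same argument applied to $P''$ gives a quasi-isomorphism $P'\to P''$ whose composite with $P''\to Q$ is null homotopic. So the functor is faithful, and (iii) holds.

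Clearly (i) implies (ii), and each of (i) and (iii) implies (iv). By (V1), (iv) implies (v). By Theorem \ref{local} with $Z=V(G)$, (v) implies (vi).

Finally, assume (ii), so that $k$ has a finite $p$-permutation resolution $P$ with $P_0$ projective. By Remark \ref{sylow}, it suffices to prove (vi) when $G$ is $p$-closed. Proposition \ref{first} gives $V(G)=W_N$ for every normal $N$. Proposition \ref{lift}, applied to the generic points of $V(G)$, gives (vi).
\end{proof}

\section{Commutative groups, Lie algebras, and Frobenius kernels}\label{ex}

\subsection{Commutative group schemes}

Here Counterexample \ref{ouch} is the only obstruction.

\begin{thm}
A commutative finite group scheme $G$ satisfies the conditions of Theorem \ref{main} if and only if it has no subgroup isomorphic to $\bG_{a(2)}$.
\end{thm}
\begin{proof}
Necessity holds since Quillen's condition passes to subgroups. For sufficiency we may assume that $G$ is unipotent, and we use the structure theory of \cite{DG}. The algebra $kG$ is the coordinate ring of the connected Cartier dual $G^\vee$, so it has the form $k[x_1,\dots,x_n]/(x_1^{p^{e_1}},\dots,x_n^{p^{e_n}})$ with $e_i\geq1$. Hence $\bP V(G)$ is irreducible of dimension $n-1$, or empty if $n=0$.

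Let $E\subset G$ be the kernel of the Verschiebung. It is dual to the cokernel of the Frobenius of $G^\vee$, which has the same order $p^n$ as the kernel of the Frobenius. Since its Verschiebung is zero, $E$ is a product of groups $\bG_{a(r)}$ and $\bZ/p$. By hypothesis it is strictly elementary, so that $\bP V(E)$ has dimension $n-1$. The finite map $V(E)\to V(G)$ is therefore surjective.
\end{proof}

\subsection{Restricted Lie algebras}

Let $G$ be the group scheme of height one with restricted Lie algebra $\fg$. By \cite{SFB}, $V(G)$ is naturally identified with the space of irreducible subcones of $\sN_p=\{x\in\fg\mid x^{[p]}=0\}$, and $V_G(H)$ corresponds to $\sN_p\cap\Lie H$. This gives the following result.

\begin{thm}
Suppose that $G$ has height one and is $p$-closed, as holds if $\fg$ is the Lie algebra of a connected solvable algebraic group. Then $G$ satisfies the conditions of Theorem \ref{main} if and only if $\sN_p$ is a finite union of abelian subalgebras of $\fg$.
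\end{thm}

\begin{exmp}
Let $\fg$ be the Lie algebra of strictly upper triangular $n\times n$ matrices, where $n\geq 3$. If $p\geq n$, then $\sN_p=\fg$, and all six conditions fail. If $n=3$ and $p=2$, then $\sN_p$ is a union of two abelian planes, and all six conditions hold.
\end{exmp}

\subsection{Group schemes that are not almost unipotent}

Two obstructions remain available in general.

\begin{thm}\label{Ga2}
Let $G$ be any finite group scheme, and let $H$ be a subgroup that contains a copy $L$ of $\bG_{a(2)}$. Then the kernel of $kG\to k[G/H]$ has no finite resolution by $p$-permutation modules.
\end{thm}
\begin{proof}
Suppose that it has one, and let $N$ be the first Frobenius kernel of $G$. By Proposition \ref{first}, the image of the generic point of $V(L)$ lies in $V_G(KN)$ for some $K$ transverse to $N$. That point does not come from a proper subgroup of $L$. By Lemma \ref{orbit}, we may therefore assume that $L\subset KN$.

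Any copy of $\alpha_p$ in $K$ would lie in the linearly reductive group $K\cap N$. So there is none, and the identity component of $K$ is diagonalizable \cite[IV, \S3]{DG}. The same is then true of the quotient $KN/N$ of $K$. But $KN/N$ contains $L/(L\cap N)\cong\alpha_p$.
\end{proof}

A smooth connected affine group that is not a torus contains the additive group. Hence condition (ii) fails for its $r$th Frobenius kernel whenever $r\geq2$. For first Frobenius kernels of simple groups there is a different obstruction.

\begin{prop}
Let $G$ be the first Frobenius kernel of a simple simply connected algebraic group with Coxeter number $h$, where $p\geq h+2$. Then some simple $kG$-module is not a retract in $\sD(G)$ of any permutation complex.
\end{prop}
\begin{proof}
We use standard facts from \cite[Part II]{J}. The variety $\sN_p$ is the nilpotent cone, which is irreducible and spans $\fg$. Thus $V_G(K)\neq V(G)$ for every proper subgroup $K$. The component of a permutation complex in a nonprincipal block involves only summands of sums of modules $k[G/K]$ with $K$ proper, so its support is not all of $V(G)$.

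The highest short root $\lambda$ lies in the interior of the bottom alcove. By Weyl's formula, the simple module $L(\lambda)$ has dimension prime to $p$, so its support is $V(G)$. It remains to see that $L(\lambda)$ is not in the principal block. Otherwise, by the linkage principle, $\lambda=w\cdot0+p\mu$ for a Weyl group element $w$ and a weight $\mu$. Since $p$ is prime to the index of the root lattice in the weight lattice, $\mu$ is in the root lattice. Then $\lambda$ and $0$ are conjugate under the affine Weyl group, which is impossible for distinct points of an alcove.
\end{proof}

\begin{rem}
We do not have a criterion that covers all finite group schemes, and some hypothesis on $G$ is needed in Theorem \ref{main}. For odd $p$, let $\fg$ have basis $x,y,z$, with $z=[x,y]$ central, $x^{[p]}=y^{[p]}=0$, and $z^{[p]}=z$. The principal block of $kG$ is the group algebra of the quotient $\alpha_p^2$, and the other blocks are matrix algebras, so (i) holds. But $\sN_p$ is the plane spanned by $x$ and $y$, and (vi) fails.
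\end{rem}

\section{The Steenrod algebra}\label{steenrod}

We now work over $\bF_2$, with graded modules. Let $\sA$ be the mod $2$ Steenrod algebra, with dual $\bF_2[\xi_1,\xi_2,\dots]$. By \cite{AM}, a finite sub Hopf algebra $B$ is determined by its profile function $h$. The dual of $B$ is $\bF_2[\xi_1,\xi_2,\dots]/(\xi_t^{2^{h(t)}})$, and the profile functions are the finitely supported functions such that
\begin{equation}\label{profile}
h(i)\leq j+h(i+j)\quad\text{or}\quad h(j)\leq h(i+j)\qquad\text{for all } i,j\geq1.
\end{equation}
The profile function of $A(n)$ is $(n+1,n,\dots,1,0,\dots)$. We write $IB$ for the augmentation ideal of $B$.

\begin{thm}\label{St}
The following conditions on a finite sub Hopf algebra $B\subset\sA$ are equivalent.
\begin{enumerate}[\rm(i)]
\item Every finite $B$-module has a finite resolution by finite sums of suspensions of modules $B\dq C$, where $C\subset B$.
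\item The left ideal $\sA\cdot IB$ has a finite resolution by finite sums of suspensions of modules $\sA\dq C$, where $C\subset\sA$ is finite.
\item We have $h(t)\leq1$ for all $t\geq2$.
\end{enumerate}
In particular, these conditions hold for $A(n)$ if and only if $n\leq1$.
\end{thm}
\begin{proof}
Since $\sA$ is free over $B$, (i) implies (ii) by induction of modules.

Assume (ii), and splice the resolution to $\sA\to\sA\dq B$. The resulting exact complex involves finitely many finite subalgebras and finitely many maps, so it is induced from a complex of $A(n)$-modules for some large $n$. That complex is exact by faithful flatness. Extend scalars to $k$ and forget the grading. If $h(t)\geq2$ for some $t\geq2$, then the function with value $2$ at $t$ and value $0$ elsewhere satisfies \eqref{profile}. It defines a sub Hopf algebra of $B$ whose dual is $\bF_2[\xi_t]/(\xi_t^4)$, with $\xi_t$ primitive. This is the group algebra of $\bG_{a(2)}$, and we have contradicted Theorem \ref{Ga2}. Thus (iii) holds.

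Assume (iii). The proofs of Lemmas \ref{maps} through \ref{elem} make no use of the algebraic closure of the ground field, and they apply to graded modules once we allow suspensions of orbits. It therefore suffices to show that $\bF_2$ is resolvable. Taking $i=j=1$ in \eqref{profile} gives $h(1)\leq2$. Let $E\subset B$ have profile function $\min(h,1)$. It is a tensor product of exterior Hopf algebras on one generator, so Lemma \ref{elem} applies to it. If $h(1)\leq1$, then $B=E$ and we are done.

If $h(1)=2$, then $B\dq E$ is two dimensional. It is the extension classified by $h_1=[\xi_1^2]$, and it is resolvable because it is induced from $E$. The relation $h_1^3=h_0^2h_2$ holds in the cohomology of $\sA$, and $h_2=[\xi_1^4]$ restricts to zero on $B$. Thus $h_1^3=0$ in the cohomology of $B$, and $\bF_2$ is a retract of a shift of the cone of $h_1^3$. That cone is built from three shifted copies of $B\dq E$, so it is resolvable. By Lemma \ref{retract}, so is $\bF_2$.
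\end{proof}

\begin{rem}
The modules $\sA\dq A(1)$ and $\sA\dq A(2)$ are the mod $2$ cohomology of $ko$ and of $\mathit{tmf}$. Thus the cohomology of the cofiber of $ko\to H\bF_2$ has a finite resolution of the kind described in Theorem \ref{St}(ii), whereas the cohomology of the cofiber of $\mathit{tmf}\to H\bF_2$ does not.
\end{rem}

\section{Appendix: Two lemmas about group schemes}\label{app}

\subsection{Restrictions of orbits}\label{apporbit}

\begin{proof}[Proof of Lemma \ref{orbit}]
The dual of $k[G/L]$ is the coordinate ring $\sO(G/L)$. The $H$-orbit of the $k$-point $gL$ is a closed subscheme isomorphic to $H/H_g$, and distinct orbits are disjoint. Let $I\subset\sO(G/L)$ be the ideal of the union of these orbits. It is $H$-stable, and it is nilpotent because the union contains every point.

Each $I^j/I^{j+1}$ is an $H$-equivariant module over a product of rings $\sO(H/H_g)$. By descent, it is a direct sum of modules coinduced from the groups $H_g$. Dualizing gives the required filtration, and the statement about supports follows from (V1) and (V2). If $H$ contains the identity component of $G$, then the orbits are open, and $I=0$.
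\end{proof}

\subsection{Central series}\label{appseries}

\begin{proof}[Proof of Lemma \ref{series}]
By induction on the order of $U$, it suffices to construct a nontrivial $N_1$ when $U\neq1$. The scheme theoretic center of $U$ is nontrivial and normal in $G$. Choose a nontrivial subgroup $N_1$ of this center that is normal in $G$ and has least possible order.

The image of the Verschiebung and the kernel of the Frobenius of $N_1$ are preserved by all automorphisms over all base rings, so both are normal in $G$. The Verschiebung is nilpotent since $N_1$ is unipotent. Its image is therefore a proper subgroup, and so it is trivial. By minimality, the Frobenius is either zero or injective. In the first case $N_1\cong\alpha_p^a$. In the second case $N_1$ is \'etale and killed by $p$, so that $N_1\cong(\bZ/p)^b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~F. Adams and H.~R. Margolis, Sub-Hopf-algebras of the Steenrod algebra, Proc. Cambridge Philos. Soc. 76 (1974), 45--52.

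\bibitem{Bal07} P. Balmer, Supports and filtrations in algebraic geometry and modular representation theory, Amer. J. Math. 129 (2007).

\bibitem{Bal10} P. Balmer, Spectra, spectra, spectra: tensor triangular spectra versus Zariski spectra of endomorphism rings, Algebr. Geom. Topol. 10 (2010).

\bibitem{BB} P. Balmer and D. Benson, Resolutions by permutation modules, Arch. Math. 115 (2020).

\bibitem{BG} P. Balmer and M. Gallauer, Finite permutation resolutions, Duke Math. J. 172 (2023).

\bibitem{BG2} P. Balmer and M. Gallauer, The geometry of permutation modules, Invent. Math. 241 (2025).

\bibitem{BC} D.~J. Benson and J.~F. Carlson, Bounded complexes of permutation modules, Proc. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem{BIKP} D. Benson, S.~B. Iyengar, H. Krause, and J. Pevtsova, Stratification for module categories of finite group schemes, J. Amer. Math. Soc. 31 (2018).

\bibitem{Ca} J.~F. Carlson, The variety of an indecomposable module is connected, Invent. Math. 77 (1984).

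\bibitem{DG} M. Demazure and P. Gabriel, Groupes alg\'ebriques, Tome I, Masson and North-Holland, 1970.

\bibitem{FP} E.~M. Friedlander and J. Pevtsova, $\Pi$-supports for modules for finite group schemes, Duke Math. J. 139 (2007).

\bibitem{FS} E.~M. Friedlander and A. Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997).

\bibitem{GP} J.~O. G\'omez and L. Pol, Descent and finite permutation resolutions for discrete groups, arXiv:2605.31384.

\bibitem{GMR} B. Guillou, J.~P. May, and J. Rubin, Enriched model categories in equivariant contexts, Homology Homotopy Appl. 21 (2019).

\bibitem{J} J.~C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.

\bibitem{Q} D. Quillen, The spectrum of an equivariant cohomology ring, I, II, Ann. of Math. 94 (1971).

\bibitem{SFB} A. Suslin, E.~M. Friedlander, and C.~P. Bendel, Support varieties for infinitesimal group schemes, J. Amer. Math. Soc. 10 (1997).

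\bibitem{Th} R.~W. Thomason, The classification of triangulated subcategories, Compositio Math. 105 (1997).

\end{thebibliography}

\end{document}
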